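\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Fourier coefficients of plane curves]{Fourier coefficients of plane curves and the shapes of Kloosterman paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast the Fourier coefficients of a continuous plane curve can be made to decay by a change of variable. We prove that every continuous function $f\colon\R/\Z\to\C$ can be composed with a homeomorphism so that its Fourier coefficients become $o(1/|n|)$. This extends a theorem of Sahakian on real-valued functions, and it fails for curves in $\R^3$. We deduce that every sufficiently small curve with the appropriate symmetry has a parametrization in the support of the limiting distribution of Kloosterman paths. This support therefore contains space-filling curves, which answers a question of Kowalski and Sawin.
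\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a continuous function on $\R/\Z$, with Fourier coefficients $\widehat f(n)$. A classical problem, surveyed by Olevskii \cite{Ol}, asks how much the Fourier series of $f$ can be improved by composing $f$ with a homeomorphism $\varphi$. When $f$ is real-valued, P\'al \cite{Pa} and Bohr \cite{Bo} used conformal mapping to make the series converge uniformly, and their argument gives
\begin{equation}\label{Sobolev}
\sum_{n\in\Z}|n|\,|\widehat{f\circ\varphi}(n)|^2<\infty .
\end{equation}
By a different construction, Sahakian \cite{Sa} showed that for real-valued $f$ one can also achieve
\begin{equation}\label{Sahakian}
\widehat{f\circ\varphi}(n)=o(1/|n|).
\end{equation}
Absolute convergence cannot be achieved in general, see \cite{Ol}.

Less is known for complex-valued functions, where a single change of variable must serve both coordinates. Kahane and Katznelson \cite{KK} proved that uniform convergence can still be obtained, while Lebedev \cite{Le} proved that \eqref{Sobolev} cannot. To the best of our knowledge, it has remained open whether one can obtain \eqref{Sahakian}, even with $O$ in place of $o$. Kowalski and Sawin \cite{KS2} met this problem in their study of the partial sums of Kloosterman sums.

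We show that the answer is positive. Write $e(x)=e^{2\pi ix}$, and for a continuous function $F\colon[0,1]\to\C$ define
\[
\Phi_F(\xi):=\int_0^1e(\xi x)\,dF(x)=e(\xi)F(1)-F(0)-2\pi i\xi\int_0^1e(\xi x)F(x)\,dx .
\]

\begin{thm}\label{Main}
There is an absolute constant $c_0$ with the following property. For every continuous $f\colon[0,1]\to\C$ there is an increasing homeomorphism $\varphi$ of $[0,1]$ such that
\[
\sup_{\xi\in\R}|\Phi_{f\circ\varphi}(\xi)|\le c_0\diam f([0,1])
\qquad\text{and}\qquad
\lim_{|\xi|\to\infty}\Ph_{f\circ\varphi}(\xi)=0 .
\]
In particular, \eqref{Sahakian} can be achieved for every continuous $f\colon\R/\Z\to\C$.
\end{thm}

Two is the largest dimension in which such a result holds.

\begin{pro}\label{Space}
There is a continuous $f\colon[0,1]\to\R^3$ such that $n\,\widehat{f\circ\varphi}(n)$ is unbounded for every increasing homeomorphism $\varphi$ of $[0,1]$.
\end{pro}

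We now describe the arithmetic application. For an odd prime $p$ and $a,b\in\mathbb F_p^\times$, the \emph{Kloosterman path} $K_p(\cdot\,;a,b)\colon[0,1]\to\C$ is the piecewise linear function which interpolates the values
\[
K_p\Bigl(\frac{j}{p-1};a,b\Bigr)=\frac1{\sqrt p}\sum_{1\le n\le j}e\Bigl(\frac{an+b\bar n}{p}\Bigr),\qquad 0\le j\le p-1 .
\]
Kowalski and Sawin \cite{KS1} proved that, when $(a,b)$ is chosen uniformly and $p\to\infty$, these paths converge in law in $C([0,1])$ to
\[
K(x)=x\,\mathbb X_0+\sum_{h\ne0}\frac{e(hx)-1}{2\pi ih}\,\mathbb X_h ,
\]
where the $\mathbb X_h$ are independent and have the Sato--Tate distribution on $[-2,2]$. In \cite{KS2} they showed that a continuous function $F$ lies in the support of the law of $K$ if and only if
\begin{equation}\label{Support}
F(0)=0\qquad\text{and}\qquad \Phi_F(h)\in[-2,2]\ \text{ for all }h\in\Z .
\end{equation}
Every such function is \emph{symmetric}, by which we mean that $F(0)=0$ and $F(x)+\overline{F(1-x)}=F(1)$. They also considered which symmetric curves can be brought into the support by a change of variable, and asked whether the support contains a space-filling curve, that is, a curve whose image has non-empty interior. It turns out that no regularity is needed.

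\begin{cor}\label{Kloosterman}
Let $f\colon[0,1]\to\C$ be continuous and symmetric, with $\diam f([0,1])\le1/c_0$. Then there is an increasing homeomorphism $\varphi$ of $[0,1]$ such that $f\circ\varphi$ lies in the support of the law of $K$, and for every $\varepsilon>0$ we have
\[
\liminf_{p\to\infty}\frac1{(p-1)^2}\Bigl|\Bigl\{(a,b)\in(\mathbb F_p^\times)^2:\ \|K_p(\cdot\,;a,b)-f\circ\varphi\|_\infty<\varepsilon\Bigr\}\Bigr|>0 .
\]
In particular, the support contains space-filling curves.
\end{cor}

Some restriction on the size of $f$ is necessary, since \eqref{Support} forces $|f(1)|\le2$. We also record that the space-filling curves form a null subset of the support.

\begin{pro}\label{Null}
Almost surely, $K([0,1])$ has Lebesgue measure zero.
\end{pro}

To construct $\varphi$, we cut the curve into smaller and smaller arcs, and traverse each arc during a short, randomly placed interval of time. At frequencies of size $4^t$, the transform $\Phi_{f\circ\varphi}$ then resembles a sum of the increments of $f$ over the arcs present after $t$ steps, with random phases. A bound which is uniform over these frequencies loses a factor $\sqrt t$ over the $\ell^2$ norm of the increments. The proof has two main ingredients: a choice of arcs whose increments are small in $\ell^2$, and a choice of the order of the cuts which absorbs the loss.

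We index the arcs by finite binary words $v$, whose length is denoted by $|v|$. A word \emph{descends} from each of its prefixes, itself included. An \emph{antichain} is a set of words none of which descends from another, and a \emph{ray} is the set of prefixes of an infinite binary sequence. A \emph{dissection} of a closed interval $J$ is a family of closed intervals $J_v$, possibly reduced to points, such that $J_\emptyset=J$ and each $J_v$ is cut at one point into a left part $J_{v0}$ and a right part $J_{v1}$. It is \emph{fine} if $\max_{|v|=k}|J_v|\to0$ as $k\to\infty$. Throughout, we put
\[
d=\diam f([0,1]),\qquad \Delta_v=f(\max J_v)-f(\min J_v),\qquad \Lambda_j=\{v:3^j\le|v|<3^{j+2}\}.
\]
We assume that $d>0$. In Sections \ref{RandomSec}--\ref{ScheduleSec} all implied constants are absolute.

\begin{thm}\label{Dissection}
Let $f\colon[0,1]\to\C$ be continuous. There exist a fine dissection of $[0,1]$, numbers $\alpha_v,\beta_v\ge0$, and numbers $0\le\theta_j\ll d$ tending to $0$, with the following properties. The numbers $B_v=\alpha_v+\beta_v$ satisfy
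\begin{equation}\label{Majorant}
|\Delta_v|\le B_v,\qquad B_{v0}+B_{v1}\le2B_v,\qquad B_\emptyset\ll d .
\end{equation}
Moreover, for all $j\ge0$ and all antichains $A\subset\Lambda_j$ we have
\begin{equation}\label{Theta}
\sum_{v\in A}\alpha_v\le\theta_j\qquad\text{and}\qquad\sum_{v\in\Lambda_j}\beta_v^2\le\theta_j^2 .
\end{equation}
\end{thm}

This is the only step where the dimension matters. Like the argument of P\'al and Bohr, it rests on conformal mapping. It is related to the theorem of Besicovitch and Schoenberg \cite{BS} that a plane Jordan arc has inscribed polygons for which the sum of the squares of the sides is arbitrarily small.

A \emph{schedule} is a sequence of antichains $\St_0=\{\emptyset\},\St_1,\St_2,\dots$ in which $\St_{t+1}$ arises from $\St_t$ by \emph{splitting} some words $v$ (possibly none) into $v0$ and $v1$, and in which every word is eventually split. The words of $\St_t$ are \emph{present} at time $t$. The \emph{span} $T_t(P)$ of a set $P\subset\St_t$ is the least integer $T\ge1$ such that, for some $t'$ with $\max(0,t-T)\le t'\le t$, the words of $P$ descend from at most $T$ words of $\St_{t'}$. Given weights $w_v\ge0$, the \emph{cost} of a set $A\subset\St_t$ is
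\[
\min\ \sum_{P}\Bigl(T_t(P)\sum_{v\in P}w_v\Bigr)^{1/2},
\]
where the minimum is over all partitions of $A$ into sets $P$.

\begin{thm}\label{Schedule}
Let $B_v$ be as in Theorem \ref{Dissection}. There is a schedule for which the cost $\gamma_t$ of $\St_t$, with respect to the weights $B_v^2$, satisfies $\gamma_t\ll d$ and $\gamma_t\to0$.
\end{thm}

In Section \ref{RandomSec} we deduce Theorem \ref{Main} from Theorems \ref{Dissection} and \ref{Schedule}. These are established in Sections \ref{DissectionSec} and \ref{ScheduleSec} respectively. Section \ref{KloostermanSec} contains the proofs of Corollary \ref{Kloosterman} and of the two propositions.

\section{A random change of variable, and the deduction of Theorem \ref{Main}}\label{RandomSec}

Random homeomorphisms were introduced into this subject by Kozma and Olevskii \cite{KO}. Our model is adapted to the dissection of Theorem \ref{Dissection} and the schedule of Theorem \ref{Schedule}, which we now fix.

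Given parameters $u_t(v)\in[0,1/4]$ for $t\ge0$ and $v\in\St_t$, put $x_0(\emptyset)=0$ and
\begin{align*}
x_{t+1}(v\epsilon)&=x_t(v)+4^{-t}\bigl(u_t(v)+\epsilon/2\bigr)\quad(\epsilon=0,1)&&\text{if }v\notin\St_{t+1},\\
x_{t+1}(v)&=x_t(v)+4^{-t}u_t(v)&&\text{if }v\in\St_{t+1}.
\end{align*}
The intervals $I_t(v)=[x_t(v),x_t(v)+4^{-t}]$, $v\in\St_t$, occur in lexicographic order and are at distance at least $4^{-t}$ from one another. Each of them contains the one or two intervals to which it gives rise.

Let $\psi_t$ be the continuous non-decreasing map of $[0,1]$ which sends each $I_t(v)$ affinely onto $J_v$, and is constant on the complementary intervals. Since the dissection is fine and every word is eventually split, $\psi_t$ converges uniformly to a non-decreasing surjection $\psi$. We put $F=f\circ\psi$. This function has increment $\Delta_v$ on $I_t(v)$ and is constant between consecutive intervals.

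For $v\in\St_t$ let
\[
\Psi_{t,v}(y)=\int_{I_t(v)}e\bigl(4^ty(x-x_t(v))\bigr)\,dF(x),\qquad M_{t,v}(y)=\ex\,\Psi_{t,v}(y),
\]
where in the expectation the parameters are independent and uniformly distributed on $[0,1/4]$. Both functions are entire of exponential type at most $2\pi$, and $\Psi_{t,v}$ depends only on the parameters $u_{t'}(v')$ with $t'\ge t$. Averaging over $u_t(v)$ gives
\begin{equation}\label{Recursion}
M_{t,v}(y)=\kappa(y)N_{t,v}(y),\qquad \kappa(y)=4\int_0^{1/4}e(uy)\,du,
\end{equation}
where
\[
N_{t,v}(y)=\begin{cases}M_{t+1,v0}(y/4)+e(y/2)M_{t+1,v1}(y/4)&\text{if }v\notin\St_{t+1},\\ M_{t+1,v}(y/4)&\text{if }v\in\St_{t+1}.\end{cases}
\]

\begin{lem}\label{Decay}
For real $y$ and all values of the parameters we have $|\Psi_{t,v}(y)-\Delta_v|\le8\pi|y|B_v$. Moreover,
\[
|M_{t,v}(y)|+|N_{t,v}(y)|\ll B_v(1+|y|)^{-3}.
\]
\end{lem}

\begin{proof}
As $r\to\infty$, $\Psi_{t,v}(y)$ is the limit of the Riemann--Stieltjes sums
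\[
\sum_{v'}\Delta_{v'}\,e\bigl(4^ty(x_{t+r}(v')-x_t(v))\bigr),
\]
taken over the descendants $v'\in\St_{t+r}$ of $v$. By \eqref{Majorant} these descendants satisfy $\sum B_{v'}\le2^rB_v$. Hence the sums of index $r$ and $r+1$ differ by at most $2\pi|y|4^{-r}2^{r+1}B_v$, which gives the first bound. In particular $|M_{t,v}(y)|\le(1+8\pi|y|)B_v$. Applying \eqref{Recursion} four times and using $\kappa(y)\ll(1+|y|)^{-1}$, we obtain the bound for $M_{t,v}$. The bound for $N_{t,v}$ follows from it and \eqref{Majorant}.
\end{proof}

Define $Z_{t,v}(y)=\bigl(e(u_t(v)y)-\kappa(y)\bigr)N_{t,v}(y)$ and
\[
A_t(\xi)=\sum_{v\in\St_t}e(\xi x_t(v))M_{t,v}(4^{-t}\xi).
\]
By Lemma \ref{Decay} we have $|A_t(\xi)-\Phi_F(\xi)|\le16\pi|\xi|2^{-t}B_\emptyset$. Summing the differences $A_{t+1}-A_t$, we find that for every choice of the parameters
\begin{equation}\label{Martingale}
\Phi_F(\xi)=M_{0,\emptyset}(\xi)+\sum_{t\ge0}\ \sum_{v\in\St_t}e(\xi x_t(v))Z_{t,v}(4^{-t}\xi).
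\end{equation}
We bound the inner sums by a variant of the argument of Salem and Zygmund \cite{SZ}.

\begin{lem}\label{Selection}
Suppose that the parameters $u_{t'}(v)$ with $t'<t$ are fixed, and let $P\subset\St_t$. One can choose $u_t(v)$, $v\in P$, so that for all real $\xi$, with $y=4^{-t}\xi$,
\[
\sum_{v\in P}e(\xi x_t(v))Z_{t,v}(y)\ll\frac{|y|}{1+y^2}\Bigl(T_t(P)\sum_{v\in P}B_v^2\Bigr)^{1/2}.
\]
\end{lem}

\begin{proof}
Put $T=T_t(P)$ and $W=\sum_{v\in P}B_v^2$. Let $z_1,\dots,z_k\in\St_{t'}$, with $k\le T$ and $0\le t-t'\le T$, be the words from which those of $P$ descend. Let $P_i$ be the set of descendants of $z_i$ in $P$. For $v\in P_i$ put $\lambda_v=4^t(x_t(v)-x_{t'}(z_i))\in[0,4^T]$, and let
\[
G_i(y)=\frac{1+y^2}{y}\sum_{v\in P_i}e(\lambda_vy)Z_{t,v}(y),\qquad
G_\varepsilon=\sum_{i\le k}\varepsilon_iG_i\quad\bigl(\varepsilon_1^4=\dots=\varepsilon_k^4=1\bigr).
\]
Since $\sum_i|G_i(y)|\le\sqrt2\max_\varepsilon|G_\varepsilon(y)|$, it suffices to arrange that $\|G_\varepsilon\|_\infty\ll\sqrt{TW}$ for all $\varepsilon$, the norm being taken on $\R$.

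Choose the $u_t(v)$ independently and uniformly. For real $y$, the terms of $G_\varepsilon(y)$ are independent, have mean zero, and are $\ll B_v(1+|y|)^{-2}$ by Lemma \ref{Decay}. The Marcinkiewicz--Zygmund inequality therefore gives
\[
\ex|G_\varepsilon(y)|^{2T}\le(c_1TW)^T(1+|y|)^{-4T}.
\]
As $Z_{t,v}(0)=0$, the function $G_\varepsilon$ is entire, of exponential type at most $\tau=2\pi(4^T+1)$, and it tends to $0$ on $\R$. By Bernstein's inequality, $|G_\varepsilon|\ge\|G_\varepsilon\|_\infty/2$ on an interval of length $1/\tau$. Thus
\[
\ex\sum_\varepsilon\|G_\varepsilon\|_\infty^{2T}\le4^T\tau\sum_\varepsilon\int_\R\ex|G_\varepsilon(y)|^{2T}dy\le(c_2TW)^T,
\]
with absolute constants $c_1,c_2$. Some choice of the parameters does at least as well as the average.
\end{proof}

\begin{proof}[Deduction of Theorem \ref{Main} from Theorems \ref{Dissection} and \ref{Schedule}]
For $t=0,1,2,\dots$ in turn, apply Lemma \ref{Selection} to each part of a partition of $\St_t$ which realizes the cost $\gamma_t$. By \eqref{Martingale},
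\[
\Phi_F(\xi)\ll\frac{d}{(1+|\xi|)^3}+\sum_{t\ge0}\gamma_t\,\frac{4^{-t}|\xi|}{1+(4^{-t}\xi)^2}.
\]
The factors multiplying the $\gamma_t$ have a bounded sum, and each of them tends to $0$ as $|\xi|\to\infty$. Hence $\|\Phi_F\|_\infty\ll d$ and $\Phi_F\in C_0(\R)$. It remains to replace $\psi$ by a homeomorphism.

Let $\Phi_{t,v}(\xi)=\int_{I_t(v)}e(\xi x)\,dF(x)$. Fix a smooth function $\chi$ which is supported in $(-1,2)$ and equals $1$ on $[0,1]$. By the separation of the intervals and Fourier inversion,
\[
\Phi_{t,v}(\xi)=\int_0^1\chi\bigl(4^t(x-x_t(v))\bigr)e(\xi x)\,dF(x)=\int_\R\widehat\chi(s)e(-4^tsx_t(v))\Phi_F(\xi+4^ts)\,ds .
\]
Since $\Phi_F\in C_0(\R)$ and $\widehat\chi$ is bounded and integrable, it follows that
\begin{equation}\label{Pieces}
\Phi_{t,v}\in C_0(\R)\qquad\text{and}\qquad\lim_{t\to\infty}\max_{v\in\St_t}\|\Phi_{t,v}\|_\infty=0 .
\end{equation}

From now on we ignore the words for which $J_v$ is a point. By a \emph{rearrangement} we mean a continuous map obtained from $\psi$, for some $t$, by translating the intervals $I_t(v)$ within $[0,1]$ together with the values of $\psi$ on them. The intervals must stay disjoint and in order, and the map is constant on the complementary intervals. A rearrangement for one value of $t$ is also one for all larger values.

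Suppose that a rearrangement is constant on an open interval $U$. For large $t$, none of its intervals meets the middle third of $U$. Moving the nearest one into this middle third produces a rearrangement which is not constant on $U$. The move changes the map by at most $\max_{v\in\St_t}|J_v|$. It changes the transform by an element of $C_0(\R)$ of norm at most $2\max_v\|\Phi_{t,v}\|_\infty$. By \eqref{Pieces}, both changes can be made as small as we please.

Let $U_1,U_2,\dots$ be the open subintervals of $[0,1]$ with rational endpoints. Starting from $\varphi_0=\psi$, we obtain rearrangements $\varphi_n$ with positive increment $\delta_n$ on $U_n$, such that $\Phi_{f\circ\varphi_n}\in C_0(\R)$ and
\[
\|\varphi_n-\varphi_{n-1}\|_\infty\le2^{-n-2}\min(1,\delta_1,\dots,\delta_{n-1}),\qquad
\|\Phi_{f\circ\varphi_n}-\Phi_{f\circ\varphi_{n-1}}\|_\infty\le2^{-n}d .
\]
The uniform limit $\varphi$ has positive increment on every $U_n$, so it is a homeomorphism. The functions $\Phi_{f\circ\varphi_n}$ converge uniformly, and their pointwise limit is $\Phi_{f\circ\varphi}$. The theorem follows.
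\end{proof}

\section{Dissections of plane curves: Proof of Theorem \ref{Dissection}}\label{DissectionSec}

We begin with the standard procedure of erasing loops.

\begin{lem}\label{Loops}
Let $J=[s_0,s_1]\subset[0,1]$ with $f(s_0)\ne f(s_1)$. There is a Jordan arc $\Gamma$ from $f(s_0)$ to $f(s_1)$, and an increasing map $\sigma\colon\Gamma\to J$ sending its endpoints to $s_0$ and $s_1$, such that $f(\sigma(z))=z$ for all $z\in\Gamma$.
\end{lem}

\begin{proof}
Consider the closed sets $E\subset J$ containing $s_0$ and $s_1$, such that $f$ takes equal values at the two ends of each component of $J\setminus E$. By compactness and continuity, the intersection of a chain of such sets is again such a set. So there is a minimal one, say $E$. If $s<s'$ lie in $E$ and $f(s)=f(s')$, then minimality forces $E\cap(s,s')=\emptyset$.

Let $\tilde f$ be the continuous function which equals $f$ on $E$ and is constant on each complementary interval. By what we have just seen, its fibres are closed intervals, each of which meets $E$. Its image $\Gamma$ is therefore a Jordan arc, whose points are ordered like their fibres. We take $\sigma(z)\in E\cap\tilde f^{-1}(z)$, choosing $s_0$ and $s_1$ at the endpoints.
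\end{proof}

\begin{lem}\label{Conformal}
Every Jordan arc $\Gamma\subset\C$ admits a homeomorphism $g\colon[0,1]\to\Gamma$, of either orientation, such that
\[
\int_0^1\int_0^1\frac{|g(x)-g(x')|^2}{(x-x')^2}\,dx\,dx'\le8\pi^2(\diam\Gamma)^2 .
\]
\end{lem}

\begin{proof}
Let $G(z)=cz+\sum_{n\ge0}a_nz^{-n}$ map $|z|>1$ conformally onto $\C\setminus\Gamma$. Opening the slit by a square root turns the complement of $\Gamma$ in the sphere into a Jordan domain. Hence, by Carath\'eodory's theorem, $G$ extends continuously to the unit circle and maps some closed arc of it homeomorphically onto $\Gamma$; see \cite[Chapter 2]{Po}. We have $|c|\le\diam\Gamma$, because $c$ is a non-constant Fourier coefficient of a function with values in $\Gamma$. The area theorem gives $\sum n|a_n|^2\le|c|^2$. By Parseval's identity,
\[
\int_0^{2\pi}\int_0^{2\pi}\frac{|G(e^{is})-G(e^{is'})|^2}{|e^{is}-e^{is'}|^2}\,ds\,ds'=4\pi^2\Bigl(|c|^2+\sum_{n\ge1}n|a_n|^2\Bigr)\le8\pi^2(\diam\Gamma)^2 .
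\]
We restrict to the arc above, use $|e^{is}-e^{is'}|\le|s-s'|$, and make an affine change of variable.
\end{proof}

\begin{pro}\label{OneArc}
Every closed interval $J\subset[0,1]$ has a dissection for which there is a union $R$ of at most two rays such that
\[
\sum_{v\notin R}|\Delta_v|^2\ll(\diam f(J))^2,\qquad\text{and}\qquad\Delta_v\to0\ \text{ as }|v|\to\infty,\ v\in R.
\]
\end{pro}

\begin{proof}
If $f$ takes the same value at both ends of $J$, we always cut at an endpoint, and all the $\Delta_v$ vanish. Otherwise take $\Gamma$, $\sigma$ and $g$ from the two lemmas, with $\sigma\circ g$ increasing.

Let $\rho\in[1,2)$ be random with density $1/(\rho\log2)$, and let $\omega$ be independent of $\rho$ and uniform on $[0,1]$. Consider the nested grids $\rho(\omega+2^{-k}\Z)$, $k\ge0$. Let $X$ be the sum of $|g(x+h)-g(x)|^2$ over all cells $[x,x+h]\subset[0,1]$ of all these grids. Averaging first over $\omega$ and then over $\rho$, we get
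\[
\ex X=\frac1{\log2}\int_0^1\int_0^{1-h}\frac{|g(x+h)-g(x)|^2}{h^2}\,dx\,dh\ll(\diam\Gamma)^2 .
\]
Fix $\rho$ and $\omega$ with $X\le\ex X$.

The first grid has at most one point in $(0,1)$, and each later grid adds one point to each cell. So the grids define a dissection of $[0,1]$, if we cut at an endpoint whenever no new point is available. Its non-degenerate intervals containing $0$ form a ray, and so do those containing $1$. Along these rays the increments of $g$ tend to $0$. All other non-degenerate intervals are complete cells. Applying $\sigma\circ g$ to the endpoints gives a dissection of $J$ on which $f$ has the same increments.
\end{proof}

This dissection need not be fine, since it does not enter the erased loops. We shall open them one at a time, at widely separated levels.

\begin{proof}[Proof of Theorem \ref{Dissection}]
We construct dissections $\D_1,\D_2,\dots$ of $[0,1]$, using levels $0=k_1<k_2<\cdots$ to be specified. Let $z_1=\emptyset$. For $i\ge2$, let $z_i$ be a word of length $k_i$ whose interval in $\D_{i-1}$ is longest. To obtain $\D_i$, cut $J_{z_i}$ at its midpoint and dissect the two halves by Proposition \ref{OneArc}, keeping the intervals of all words which do not descend from $z_i$.

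The $\D_i$ stabilize at each level, and we let $\D$ be their limit. It is fine. Indeed, otherwise all the $J_{z_i}$ would have length at least some $\varepsilon>0$, and their midpoints would form an infinite $\varepsilon/2$-separated subset of $[0,1]$. In particular, $d_i=\diam f(J_{z_i})$ tends to $0$.

Let $a^{(i)}_v$ be the modulus of the increment attached to $v$ in $\D_i$ if $v$ descends from $z_i$, and $0$ otherwise. Let $R_i$ be the union of the at most four rays given by Proposition \ref{OneArc}, extended back to the empty word. The operator $(Sa)_v=a_{v0}+a_{v1}$ has norm $\sqrt2$ on $\ell^2$. Define
\[
\alpha^{(i)}=\sum_{r\ge0}2^{-r}S^r\bigl(a^{(i)}1_{R_i}\bigr),\qquad
\beta^{(i)}=\sum_{r\ge0}2^{-r}S^r\bigl(a^{(i)}(1-1_{R_i})\bigr),\qquad
B^{(i)}=\alpha^{(i)}+\beta^{(i)}.
\]
Then $\|\beta^{(i)}\|_2\ll d_i$. The sequence $\alpha^{(i)}$ is supported on $R_i$, is bounded by $8d_i$, and tends to $0$. Furthermore,
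\begin{equation}\label{Renewal}
B^{(i)}=a^{(i)}+\tfrac12SB^{(i)}.
\end{equation}
Hence, for $|v|\le k_i$, the number $B_v^{(i)}$ vanishes unless $v$ is a prefix of $z_i$, in which case
\begin{equation}\label{Above}
B^{(i)}_v\ll2^{|v|-k_i}d .
\end{equation}

Put
\[
\theta^{(i)}_j=4\max_{v\in\Lambda_j}\alpha^{(i)}_v+\Bigl(\sum_{v\in\Lambda_j}(\beta_v^{(i)})^2\Bigr)^{1/2}.
\]
Then $\theta_j^{(i)}\ll d_i$, and $\theta_j^{(i)}\to0$ as $j\to\infty$. We can now specify the levels. Set $j_0=0$. Once $\D_i$ is constructed, choose $j_i>j_{i-1}$ so that $\theta^{(i)}_j\le2^{-i}d$ for $j\ge j_i$. Then choose $k_{i+1}$ so large that \eqref{Above} guarantees $\theta_j^{(i+1)}\le2^{-i-1}d$ for $j<j_i$.

For a given $j$, we thus have $\theta_j^{(i)}\le2^{-i}d$ for every $i$, except possibly the one with $j_{i-1}\le j<j_i$. For that index, which tends to infinity with $j$, we use $\theta^{(i)}_j\ll d_i$. It follows that $\theta_j=\sum_i\theta_j^{(i)}$ is $\ll d$, and that it tends to $0$ by dominated convergence.

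Finally, let $\alpha=\sum_i\alpha^{(i)}$ and $\beta=\sum_i\beta^{(i)}$. By \eqref{Above} these series converge, and $B_\emptyset\ll d$. The increments of $\D$ satisfy $|\Delta_v|\le\sum_ia_v^{(i)}$, so \eqref{Majorant} follows from \eqref{Renewal}. Since an antichain meets a ray at most once, \eqref{Theta} follows from the triangle inequality.
\end{proof}

\section{Bounding the cost of a schedule: Proof of Theorem \ref{Schedule}}\label{ScheduleSec}

We need the following instance of the rounding argument of Beck and Fiala \cite{BF}.

\begin{lem}\label{Rounding}
Let $L\ge1$ be an integer and let $\eta>0$. Suppose that $q_1,\dots,q_N\colon\Z\to[0,\infty)$ are finitely supported, that $\sum_rq_j(r)\le\eta$ for each $j$, and that $\sum_{j,r}q_j(r)\le L\eta$. Then there are $\delta_j\in\{0,\dots,L-1\}$ such that
\[
\sum_jq_j(t-\delta_j)\le3\eta\qquad\text{for all }t\in\Z.
\]
\end{lem}

\begin{proof}
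Start with $x_{j,\delta}=1/L$ for all $j$ and $\delta$. Then each load $\sum_{j,\delta}x_{j,\delta}q_j(t-\delta)$ is at most $\eta$. Call a variable floating if it lies in $(0,1)$. Call $t$ active if the sum of $q_j(t-\delta)$ over the floating variables exceeds $2\eta$.

If there are $n>0$ floating variables, then fewer than $n/2$ values of $t$ are active. Since $\sum_\delta x_{j,\delta}=1$, at most $n/2$ indices $j$ have a floating variable. We can therefore move the floating variables along a line, preserving the active loads and the sums $\sum_\delta x_{j,\delta}$, until one of them reaches $0$ or $1$. We repeat this until all variables are $0$ or $1$. Once $t$ is inactive, its load changes by at most $2\eta$ in total.
\end{proof}

Fix weights $w_v\ge0$. A \emph{job} is a finite set $\F$ of words such that each word of $\F$ either has its parent in $\F$, or has no proper prefix in $\F$. Words of the first kind are \emph{inner}, and words of the second kind are \emph{roots}. The \emph{height} of $\F$ is the largest number of words in a chain, and its \emph{energy} is the total weight of its inner words. To \emph{carry out} a job whose roots are present is to split all of its words and no others.

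The following facts are immediate from the definitions. A set of at most $T$ words has span at most $T$. If a subset of $\St_{t_0}$ has span at most $T$, then any set of its descendants in $\St_t$ has span at most $T+t-t_0$. Finally, the cost is monotone and subadditive.

\begin{pro}\label{Job}
Let $T\ge1$ be an integer. Let $\F$ be a job of height at most $T$ and energy $E$, whose roots are present at some time $t_0$ and form a set of span at most $T$. Then $\F$ can be carried out in at most $2T$ further steps, in such a way that at each time the set of inner words of $\F$ which are present has cost at most $70\sqrt E$.
\end{pro}

\begin{proof}
We argue by induction on the number of inner words. If $E=0$, we split the words level by level. So suppose that $E>0$, and put $\eta=20E/T$.

The \emph{depth} of a word of $\F$ is its distance from its root. Let $Q(s)$ be the total weight of the inner words of depth $s$, so that $Q(0)=Q(T)=0$. Let $0=s_0<s_1<\dots<s_m=T$ be the integers $s\in[0,T]$ with $Q(s)\le\eta$. The words with depth in $[s_{i-1},s_i)$ form a job $\F_i$, of energy $E_i$ say. We carry out $\F_1,\dots,\F_m$ in this order.

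If $s_i=s_{i-1}+1$, then $\F_i$ takes one step. Otherwise we have $1\le s_i-s_{i-1}-1<E_i/\eta$. In that case the integer $T_i=\lceil E_i/\eta\rceil$ is at most $2E_i/\eta$, and it bounds the height of $\F_i$. The job $\F_i$ is a union of trees, one for each of its roots. Call such a tree \emph{small} if its energy is at most $\eta$, and \emph{large} otherwise. There are at most $T_i$ large trees.

We treat the small trees first. Let $q_j(r)$ be the weight of the inner words of the $j$-th small tree at distance $r$ from its root. Choose delays $\delta_j$ by Lemma \ref{Rounding}, with $L=T_i$. The $j$-th tree waits for $\delta_j$ steps, and is then split at the rate of one level per step. This takes at most $2T_i$ steps. At each time, the inner words of the small trees which are present have total weight at most $3\eta$.

Next we divide the union of the large trees into at most four jobs, each of energy at most $E/2$. There are two cases.
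\begin{itemize}
\item Suppose that every large tree has energy at most $E/2$. List these trees. The jobs are the longest initial segment of the list with energy at most $E/2$, the next tree, and the remaining trees.
\item Otherwise, let $v$ be a word of maximal depth whose proper descendants in $\F_i$ have total weight greater than $E/2$. The jobs are the words of the large trees which do not descend from $v$, the set $\{v\}$, the descendants of $v0$ in $\F_i$, and the descendants of $v1$ in $\F_i$.
\end{itemize}
Each of these jobs has at most $T_i$ roots, height at most $T_i$, and fewer inner words than $\F$. Apart from at most three words, namely $v$, $v0$ and $v1$, their roots are roots of $\F_i$. We carry them out in the order listed, using the induction hypothesis with $T_i$ in place of $T$. This takes at most $8T_i$ steps.

The total number of steps is at most
\[
T+10\sum_iT_i\le T+\frac{20E}{\eta}=2T,
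\]
where the sum is over those $i$ with $s_i>s_{i-1}+1$.

To bound the cost, consider a time during the treatment of $\F_i$. The inner words of $\F$ which are present fall into three classes. The first consists of those of depth $s_{i-1}$ or $s_i$, together with the inner words of small trees. It has weight at most $5\eta$ and span at most $3T$. The second consists of at most three words among $v$, $v0$, $v1$. Each of these has weight at most $E$, and we take it as a singleton. The third consists of inner words of the one job to which the induction hypothesis is currently being applied. So the cost is at most
\[
\sqrt{15\eta T}+3\sqrt E+70\sqrt{E/2}=\bigl(\sqrt{300}+3+35\sqrt2\bigr)\sqrt E\le70\sqrt E .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Schedule}]
Put $w_v=B_v^2$ if $\beta_v\ge\alpha_v$, and $w_v=0$ otherwise. By \eqref{Theta}, the total weight of $\Lambda_j$ is at most $4\theta_j^2$. For $j\ge0$ choose an integer $s_j\in[3^j,2\cdot3^j)$ which minimizes $\sum_{|v|=s_j}w_v$. Then $s_0=1$, and the words of length $s_j$ or $s_{j+1}$ have total weight at most $8\theta_j^2/3^j$.

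The set $\F_j=\{v:s_j\le|v|<s_{j+1}\}$ is a job of energy at most $4\theta_j^2$ and height at most $T_j=3^{j+2}$. We split the empty word, and then carry out $\F_0,\F_1,\dots$ in turn by Proposition \ref{Job}. To see that the proposition applies, note that by induction $\F_j$ starts no later than at time
\[
1+2(T_0+\dots+T_{j-1})\le T_j .
\]
All its roots descend from the single word of $\St_0$, so they have span at most $T_j$.

While $\F_j$ is being carried out, we have $t\le3T_j$ and $\St_t\subset\Lambda_j$. Every word of $\St_t$ is an inner word of $\F_j$, or has length $s_j$ or $s_{j+1}$. Hence the cost of $\St_t$ for the weights $w_v$ is at most
\[
140\,\theta_j+\bigl(3T_j\cdot8\theta_j^2/3^j\bigr)^{1/2}\ll\theta_j .
\]
To pass to the weights $B_v^2$, we make each word with $\alpha_v>\beta_v$ a singleton of the partition. By \eqref{Theta}, this adds at most $2\sum_{v\in\St_t}\alpha_v\le2\theta_j$. Thus $\gamma_t\ll\theta_j$. Since also $\gamma_0=B_\emptyset\ll d$, and $j\to\infty$ with $t$, the theorem follows.
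\end{proof}

\section{Kloosterman paths and space curves: Proofs of Corollary \ref{Kloosterman} and Propositions \ref{Space} and \ref{Null}}\label{KloostermanSec}

\begin{proof}[Proof of Corollary \ref{Kloosterman}]
Apply Theorem \ref{Main} to $f_1(x)=f(x/2)$, and let $\varphi_1$ be the resulting homeomorphism. For $0\le x\le1/2$ put $\varphi(x)=\varphi_1(2x)/2$ and $\varphi(1-x)=1-\varphi(x)$. Then $F=f\circ\varphi$ is symmetric. Hence, for $h\in\Z$,
\[
\Phi_F(h)=2\operatorname{Re}\int_0^{1/2}e(hx)\,dF(x)=2\operatorname{Re}\Phi_{f_1\circ\varphi_1}(h/2)\in[-2,2].
\]
By \eqref{Support}, $F$ lies in the support of the law of $K$. By convergence in law, the lower limit in the statement is at least $\pr(\|K-F\|_\infty<\varepsilon)$, which is positive.

For the last assertion, let $f$ map $[0,1/2]$ continuously onto a sufficiently small square, with $f(0)=0$. Extend it to a symmetric function by $f(1-x)=2\operatorname{Re}f(1/2)-\overline{f(x)}$.
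\end{proof}

\begin{proof}[Proof of Proposition \ref{Null}]
For even $n$ and $0\le j<n$, put
\[
X_{n,j}(s)=\sqrt n\Bigl(K\Bigl(\frac{j+s}n\Bigr)-K\Bigl(\frac jn\Bigr)\Bigr)=\sum_{h\in\Z}\mathbb X_h\sqrt n\int_{j/n}^{(j+s)/n}e(hx)\,dx\qquad(0\le s\le1).
\]
The $\mathbb X_h$ are bounded, with mean $0$ and variance $1$, and their coefficients have modulus at most $n^{-1/2}$. Since $n$ is even, the interval $[j/n,(j+1)/n]$ does not overlap its image under $x\mapsto1-x$. Parseval's identity therefore gives
\[
\ex\,X_{n,j}(s)\overline{X_{n,j}(s')}=\min(s,s'),\qquad \ex\,X_{n,j}(s)X_{n,j}(s')=0,
\]
and also $\ex|X_{n,j}(s)-X_{n,j}(s')|^4\ll|s-s'|^2$. By the criteria of Lindeberg and Kolmogorov, $X_{n,j}$ converges in law to planar Brownian motion as $n\to\infty$, for any choice of $j=j(n)$. Moreover $\ex\|X_{n,j}\|_\infty^4\ll1$.

Let $\mathcal A(X)$ be the area of the image of $X$. This functional is upper semicontinuous on $C([0,1])$ and is at most $\pi\|X\|_\infty^2$. By a theorem of L\'evy (see \cite[Chapter 2]{MP}), it vanishes almost surely for planar Brownian motion. So $\mathcal A(X_{n,j})$ tends to $0$ in probability and is bounded in $L^2$. We conclude that
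\[
\ex\,\mathcal A(K)\le\frac1n\sum_{0\le j<n}\ex\,\mathcal A(X_{n,j})\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Space}]
Assouad \cite[Section 4]{As} showed that for $1/k<\lambda<1$ there is a generalized von Koch curve $f\colon[0,1]\to\R^k$ with $|f(s)-f(s')|\asymp|s-s'|^{\lambda}$. Take $k=3$ and $\lambda=2/5$. Suppose that $F=f\circ\varphi$ has Fourier coefficients $O(1/|n|)$. Then Parseval's identity gives
\[
\int_0^{1-h}|F(x+h)-F(x)|^2dx\ll\sum_{n\ne0}\frac{\min(1,n^2h^2)}{n^2}\ll h .
\]
On the other hand, let $\omega$ be the modulus of continuity of $\varphi$. For small $h$ the left-hand side is
\[
\gg\omega(h)^{-1/5}\int_0^{1-h}\bigl(\varphi(x+h)-\varphi(x)\bigr)\,dx\gg h\,\omega(h)^{-1/5}.
\]
Letting $h\to0$ gives a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{As} P. Assouad, \emph{Plongements lipschitziens dans $\R^n$}, Bull. Soc. Math. France \textbf{111} (1983), 429--448.

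\bibitem{BF} J. Beck and T. Fiala, \emph{``Integer-making'' theorems}, Discrete Appl. Math. \textbf{3} (1981), 1--8.

\bibitem{BS} A. S. Besicovitch and I. J. Schoenberg, \emph{On Jordan arcs and Lipschitz classes of functions defined on them}, Acta Math. \textbf{106} (1961), 113--136.

\bibitem{Bo} H. Bohr, \emph{\"Uber einen Satz von J. P\'al}, Acta Sci. Math. (Szeged) \textbf{7} (1935), 129--135.

\bibitem{KK} J.-P. Kahane and Y. Katznelson, \emph{S\'eries de Fourier des fonctions born\'ees}, in Studies in Pure Mathematics, Birkh\"auser, Basel, 1983, 395--413.

\bibitem{KS1} E. Kowalski and W. Sawin, \emph{Kloosterman paths and the shape of exponential sums}, Compos. Math. \textbf{152} (2016), 1489--1516.

\bibitem{KS2} E. Kowalski and W. Sawin, \emph{On the support of the Kloosterman paths}, arXiv:1709.05192.

\bibitem{KO} G. Kozma and A. Olevskii, \emph{Random homeomorphisms and Fourier expansions}, Geom. Funct. Anal. \textbf{8} (1998), 1016--1042.

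\bibitem{Le} V. Lebedev, \emph{The Bohr--P\'al theorem and the Sobolev space $W_2^{1/2}$}, Studia Math. \textbf{231} (2015), 73--81.

\bibitem{MP} P. M\"orters and Y. Peres, \emph{Brownian Motion}, Cambridge University Press, 2010.

\bibitem{Ol} A. M. Olevskii, \emph{Modifications of functions and Fourier series}, Russian Math. Surveys \textbf{40} (1985), no.~3, 181--224.

\bibitem{Pa} J. P\'al, \emph{Sur des transformations de fonctions qui font converger leurs s\'eries de Fourier}, C. R. Acad. Sci. Paris \textbf{158} (1914), 101--103.

\bibitem{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, Berlin, 1992.

\bibitem{Sa} A. A. Sahakian (Saakyan), \emph{Integral moduli of smoothness and the Fourier coefficients of the composition of functions}, Mat. Sb. \textbf{110(152)} (1979), 597--608.

\bibitem{SZ} R. Salem and A. Zygmund, \emph{Some properties of trigonometric series whose terms have random signs}, Acta Math. \textbf{91} (1954), 245--301.

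\end{thebibliography}

\end{document}
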